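\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}[defin]{Example}
\newtheorem{remark}[defin]{Remark}
\newtheorem{reminder}[defin]{Reminder}
\newtheorem*{notation*}{Notation}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\Ge}{G}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
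\newcommand{\prolim}{\mathop{\textup{``lim''}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Modfp}{\mathrm{Mod}^{\mathrm{fp}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\cont}{^{\mathrm{cont}}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\skp}[1]{\langle #1\rangle}
\newcommand{\XU}{\skp{X}_U}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tY}{\tilde Y}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\A}{\mathbf A}
\newcommand{\Pe}{\mathbf P}

\title[Homotopy invariance without resolution]{K-Theory of Zariski-Riemann Spaces and Homotopy Invariance without Resolution}
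\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every quasi-compact and quasi-separated scheme, the K-theory of an admissible Zariski-Riemann space with support in the boundary is connective, homotopy invariant, and equivalent to the K-theory of coherent modules on the boundary. For a finite-dimensional quasi-excellent scheme which is regular away from the boundary, homotopy invariance holds on the scheme itself after a bounded rescaling of the coordinate. By the same method, continuous K-theory is pro-homotopy invariant on all regular affinoid algebras. No regular model is required.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U$ be an open subscheme of a scheme $X$. A desingularisation of $X$ which leaves $U$ untouched is often not known to exist, and it cannot exist when $U$ is singular. What always exists is the \emph{admissible Zariski-Riemann space} $\XU$, the limit of all proper $X$-schemes which agree with $X$ over $U$. Along its boundary $\tZ=\XU\setminus U$ this space imitates a regular scheme. Building on Kerz-Strunk-Tamme \cite{KST}, Dahlhausen \cite{Dah} made this precise for reduced, divisorial, noetherian $X$ and dense $U$: K-theory with support in $\tZ$ is computed by coherent modules, and it does not change when a variable is adjoined. We improve on this in two directions. We remove all four assumptions, and for regular $U$ we prove a form of homotopy invariance in which $X$ is not modified at all. The following statement collects Theorems~\ref{thm:hi}, \ref{thm:coh}, and~\ref{thm:rees}.

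\begin{thm*}
Let $X$ be a quasi-compact and quasi-separated scheme, let $I\subset\Oc_X$ be a quasi-coherent ideal of finite type, and let $U=X\setminus V(I)$. Equip $\tZ$ with the structure sheaf $\Oc/I\Oc$. Then
\begin{enumerate}
\item $\K(\Coh(\tZ))\simeq\K(\Coh_{\tZ}(\XU))\simeq\K(\XU\on\tZ)$, and these spectra are connective;
\item $\K(\XU\on\tZ)\simeq\K(\XU\times\A^r\on\tZ\times\A^r)\simeq\KH(\XU\on\tZ)$ for all $r\geq0$.
\end{enumerate}
If in addition $X$ is noetherian, quasi-excellent, and of finite dimension, and $U$ is regular, then
\begin{enumerate}[start=3]
\item $\K_n(X)\to\prolim_m\K_n(X[I^mt])$ is an isomorphism of pro-abelian groups for all $n\in\Z$, where $X[I^mt]:=\Spec_X\bigl(\bigoplus_{j\geq0}I^{mj}t^j\bigr)$.
\end{enumerate}
\end{thm*}

Part (i) answers the question in \cite[Rem.~4.7]{Dah} whether $\Coh(\tZ)$ has negative K-theory. Part (iii) is the main new point. For $X=\Spec(R)$ and $I$ generated by a non-zero-divisor $\pi$, it says that a single substitution $t\mapsto\pi^Nt$ annihilates the whole group $\NK_n(R)$. This fails without quasi-excellence (Example~\ref{ex:sharp}). The proof combines the fact that a power of $\pi$ kills the singularity category of $R$ with the theorem of Kasprowski-Winges \cite{KW} that K-theory commutes with infinite products. It also applies to the non-noetherian rings of rigid geometry, see Theorem~\ref{thm:cont}.

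\begin{thm*}
Let $A$ be a regular affinoid algebra over a complete non-archimedean field $k$, and let $\pi\in k$ with $0<|\pi|<1$. Then the maps
\[
\K_0(A)\to\prolim_{t\mapsto\pi t}\K_0(A\skp t)\qquad\text{and}\qquad \K_n\cont(A)\to\prolim_{t\mapsto\pi t}\K_n\cont(A\skp t)\quad(n\in\Z)
\]
are isomorphisms of pro-abelian groups. If $k$ is discretely valued, then the continuous and the analytic K-theory of $A$ are weakly equivalent.
\end{thm*}

Kerz-Saito-Tamme proved this for discretely valued $k$ under the assumption that $A$ has a regular model \cite[Thm.~6]{BQ}, \cite{KSaT1}, and that assumption is still in use in \cite{DYZ}. The statement on $\K_0$ is the stable form of their analytic Bass-Quillen question \cite[Question~3]{BQ}. Two related results are recent. Kim \cite{Kim} proves an algebraic $\A^1$-invariance for affinoids of good reduction. Chinburg-Morrow-Pappas-Taylor \cite[App.~A]{CMPT} bound the $p$-exponent of $\NK$-groups of certain quasi-excellent schemes by means of alterations and derived completeness; this is the result closest to (iii) that we know.

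Parts (i) and (ii) have the following predecessors besides \cite{KST,Dah}. In the noetherian case, Kerz showed that negative K-classes with support die on admissible blow-ups \cite[Prop.~7]{Kerz}. In \cite{Dah2}, Dahlhausen proved homotopy invariance for Temkin's space $\RZ_U(X)$ when $U\to X$ is compactifiable and $U$ is finite-dimensional with stably coherent regular local rings. Corollary~\ref{cor:temkin} treats every separated morphism.

One part of \cite{Dah} needs a correction. There, G-theory is defined as the K-theory of all finitely presented modules on $\XU$, and it is asserted to agree with $\K(\XU)$ whenever $U$ is regular. This fails already for the complement of a plane in $\A^3$. Theorem~\ref{thm:G} determines exactly when it holds. None of our proofs relies on that comparison.

\medskip\noindent\textbf{Notation.}
We abbreviate ``quasi-compact and quasi-separated'' to qcqs. The letter $\K$ denotes non-connective K-theory, formed with perfect complexes in the case of schemes. For a commutative ring $R$, an \textbf{$R$-linear category} is a small idempotent complete stable $\infty$-category $\Cc$ tensored over $\Perf(R)$. We put $\Cc[t]:=\Cc\otimes_R\Perf(R[t])$ and $\NK(\Cc):=\cofib(\K(\Cc)\to\K(\Cc[t]))$, which is a direct summand of $\K(\Cc[t])$. Statements of \cite{Dah} are numbered as in the arXiv version.

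\section{Models of admissible Zariski-Riemann spaces}

\begin{notation*}
In Sections 2--4, $X$ is a qcqs scheme and $U$ is a quasi-compact open subscheme. We fix an ideal $I$ of finite type whose zero scheme $Z$ is the complement of $U$ \cite[Tag 01PH]{Stacks}. The letter $Y$ denotes a smooth $X$-scheme of finite presentation. Inverse images of $I$ and $Z$ keep their names.
\end{notation*}

\begin{defin}
A \textbf{model} is a proper morphism $X'\to X$ which is an isomorphism over $U$ and for which $I\Oc_{X'}$ is invertible. A model is \textbf{finer} than $X'$ if it maps to $X'$ over $X$. We write $Y':=Y\times_XX'$ and form the locally ringed spaces
\[
\XU:=\lim_{X'}X'\qquad\text{and}\qquad\tY:=\lim_{X'}Y'.
\]
The transition maps are denoted by $q\colon Y''\to Y'$ and the projections by $p\colon\tY\to Y'$.
\end{defin}

Blowing up $I$ turns any proper morphism which is an isomorphism over $U$ into a model. Since $U$ is schematically dense in every model, the models form a cofiltered ordered set, and $\XU$ is the space of \cite[Def.~2.1]{Dah}. A $U$-admissible blow-up of a model, i.e.\ a blow-up in a finitely presented centre disjoint from $U$, is again a model \cite[Tag 0809]{Stacks}. Replacing $X$ by a model changes neither limit.

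By \cite[Ch.~0, \S\S2.2, 4.1, 4.2]{FK}, the space $\tY$ is spectral, its local rings are the colimits of those of the $Y'$, and for finitely presented modules we have
\begin{equation}\label{eq:fp}
\colim_{X'}\Modfp(Y')\simeq\Modfp(\tY).
\end{equation}

\begin{lemma}\label{lem:RG}
Let $W$ be flat and of finite presentation over a model $X'$. Let $N\subset\Oc_W^r$ be a quasi-coherent submodule of finite type whose restriction to $W\times_{X'}U$ is locally free. Then there is a finer model $X''$ such that the image of $q^*N\to\Oc^r$ on $W\times_{X'}X''$ is finitely presented and flat over $X''$.
\end{lemma}
\begin{proof}
By Raynaud-Gruson \cite[I.5.2.2]{RG}, \cite[Tag 0815]{Stacks}, the strict transform of $N$ along a suitable $U$-admissible blow-up $X''\to X'$ is finitely presented and flat over $X''$. It is a quotient of $q^*N$ by $I$-power torsion, and by flatness it has no such torsion. The image of $q^*N\to\Oc^r$ has the same two properties, so the two modules agree.
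\end{proof}

\begin{lemma}\label{lem:local}
Let $\Oc_x$ be the local ring of $\XU$ at a point $x\in\tZ$, and let $\pi$ generate $I\Oc_x$. Every finitely generated ideal of $\Oc_x$ containing a power of $\pi$ is invertible. In particular:
\begin{enumerate}
\item for $a\in\Oc_x$ and $m\geq0$, one of $a$ and $\pi^m$ divides the other;
\item the residue field of $\Oc_x$ has flat dimension $\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Such an ideal comes from an ideal of finite type on a model which contains a power of $I$ \cite[Tag 01PD]{Stacks}, and we can blow it up. An invertible ideal of a local ring is generated by one member of any generating set, which gives (i). The maximal ideal is a filtered union of invertible ideals, which gives (ii).
\end{proof}

\section{Perfect complexes on admissible Zariski-Riemann spaces}

We construct a bounded t-structure on perfect complexes supported in the boundary. The use of flatification follows \cite[\S6]{KST} and \cite[\S3]{Dah}. We measure Tor-dimension locally and over the base, so that no global resolutions are needed and $Y$ is free to vary.

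\begin{defin}
A quasi-coherent module on $Y'$ is \textbf{good} if it is supported on $Z$, is perfect as a complex, and has Tor-dimension $\leq1$ over $X'$.
\end{defin}

Good modules are finitely presented, and the kernel of a surjection of good modules is good.

\begin{lemma}\label{lem:good}
Let $F$ be a finitely presented module on $Y'$ supported on $Z$.
\begin{enumerate}
\item If $F$ is good, then $Lq^*F=q^*F$ is good for every finer model, and $Lp^*F=p^*F$.
\item There is a finer model for which $q^*F$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
On an affine open $W\subset Y'$ choose an exact sequence $0\to N\to\Oc_W^r\to F\to0$. Then $N$ is of finite type and equals $\Oc^r$ over $U$.

(i) Both $N$ and $W$ are flat over $X'$. Hence $Lq^*N=q^*N$ is flat over $X''$ and has no $I$-torsion. The map $q^*N\to\Oc^r$ is bijective over $U$, so it is injective. This proves the claim for $q$. The claim for $p$ follows on stalks by passing to the colimit.

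(ii) By (i) and quasi-compactness it suffices to treat one $W$. By Lemma~\ref{lem:RG} we may assume that $N$ is finitely presented and flat over $X'$. Its syzygies then have the same two properties, by noetherian approximation \cite[11.2.6]{EGA}. The fibres of $W\to X'$ are regular of bounded dimension. Thus a high syzygy is locally free on all fibres, hence locally free \cite[11.3.10]{EGA}. So $N$ is perfect and $F$ is good.
\end{proof}

\begin{prop}\label{prop:abelian}
The category $\Ac_Y$ of finitely presented modules on $\tY$ which vanish over $U$ is closed under kernels, cokernels, and extensions of $\Oc_{\tY}$-modules. Its objects are coherent.
\end{prop}
\begin{proof}
Only kernels need an argument for the first claim. By \eqref{eq:fp} and Lemma~\ref{lem:good}, a morphism in $\Ac_Y$ has the form $p^*\varphi$, where the source, the target, and the cokernel of $\varphi$ are good. Then the image and the kernel of $\varphi$ are good as well. Lemma~\ref{lem:good}~(i) gives $\ker(p^*\varphi)=p^*\ker(\varphi)$.

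Let $F\in\Ac_Y$; it is killed by some $I^m$. Let $\psi\colon\Oc^r\to F$ be a map over a quasi-compact open subset of $\tY$. This subset comes from an open of some $Y'$, so after renaming it is $\tY$ itself. Then $\ker(\psi)$ is an extension of $\ker((\Oc/I^m)^r\to F)\in\Ac_Y$ by $I^m\Oc^r$, hence of finite type.
\end{proof}

Let $\Bc_Y\subset\Ac_Y$ be the abelian subcategory of modules killed by $I$. By the proposition, $\Ac_X=\Coh_{\tZ}(\XU)$ and $\Bc_X=\Coh(\tZ)$.

\begin{lemma}\label{lem:complex}
Let $P\in\Perf(Y'\on Z)$. After pullback to a finer model all cohomology sheaves of $P$ are good. From then on, cohomology sheaves and truncations of $P$ commute with $Lq^*$ and $Lp^*$.
\end{lemma}
\begin{proof}
The second claim follows from Lemma~\ref{lem:good}~(i). For the first, let $P$ have Tor-amplitude in $[a,b]$, so that all its pullbacks have cohomology in these degrees. Suppose that $H^i(P)$ is good for $i>j$. Then $\tau^{>j}P$ is perfect, hence so is $\tau^{\leq j}P$, and its top cohomology $H^j(P)$ is finitely presented. The truncation triangle shows that $H^i(Lq^*P)=q^*H^i(P)$ for all $i\geq j$. By Lemma~\ref{lem:good} we can therefore make $H^j(P)$ good too. We conclude by descending induction from $j=b$ to $j=a$.
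\end{proof}

\begin{thm}\label{thm:t}
The category $\Cc_Y:=\colim_{X'}\Perf(Y'\on Z)$ has a bounded t-structure with heart $\Ac_Y$.
\end{thm}
\begin{proof}
Let $\Cc_Y^{\leq0}$, respectively $\Cc_Y^{\geq0}$, consist of the objects whose representatives on all sufficiently fine models have cohomology in degrees $\leq0$, respectively $\geq0$. Morphism groups in $\Cc_Y$ are filtered colimits of those on the $Y'$, so $\Hom(\Cc_Y^{\leq0},\Cc_Y^{\geq1})=0$. Lemma~\ref{lem:complex} provides truncation triangles and boundedness. It also shows that the heart is the colimit of the categories of good modules. This colimit is $\Ac_Y$ by Lemma~\ref{lem:good} and \eqref{eq:fp}.
\end{proof}

\section{K-theory with support in the boundary}

\begin{defin}
We set $\K(\tY):=\colim_{X'}\K(Y')$ and
\[
\K(\tY\on\tZ):=\fib\bigl(\K(\tY)\to\K(Y\times_XU)\bigr),
\]
and likewise for $\KH$. We write $\tY\times\A^r$ for the space associated with $Y\times\A^r$.
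\end{defin}

Thomason's localisation theorem \cite[7.4]{TT} gives $\K(\tY\on\tZ)\simeq\K(\Cc_Y)$. If $X$ is divisorial, then the divisorial models are cofinal \cite[Tag 081T]{Stacks}. In that case $\K(\XU)$ is the K-theory of vector bundles on $\XU$, which is the definition used in \cite{Dah}.

\begin{reminder}\label{rem:heart}
Let $\Cc$ be a small stable $\infty$-category with a bounded t-structure. The realisation functor $\Db(\Cc^\heartsuit)\to\Cc$ induces isomorphisms $\K_n(\Cc^\heartsuit)\cong\K_n(\Cc)$ for $n\geq0$ by Barwick's theorem of the heart \cite{Bar}. Moreover $\K_{-1}(\Cc)=0$ by Antieau-Gepner-Heller \cite[Thm.~1.1]{AGH}; for abelian categories this is due to Schlichting \cite{Sch}.
\end{reminder}

\subsection{Homotopy invariance}
The next lemma is the usual argument with nilpotent endomorphisms, cf.\ Burklund-Levy \cite{BL}.

\begin{lemma}\label{lem:NK}
If a $\Z$-linear category $\Cc$ has a bounded t-structure, then $\NK_n(\Cc)=0$ for $n\geq1$.
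\end{lemma}
\begin{proof}
The category $\Nc:=\Cc\otimes\Perf(\Pe^1_\Z\on\infty)$ is the thick subcategory generated by the pairs $(F,0)$ within the category of objects of $\Cc$ with an endomorphism. It consists of the pairs whose endomorphism is nilpotent on cohomology, and so it inherits a bounded t-structure. By Reminder~\ref{rem:heart} and d\'evissage \cite[\S5]{Qui}, the functor $F\mapsto(F,0)$ induces $\K_n(\Cc)\cong\K_n(\Nc)$ for $n\geq0$. Consider the localisation sequence
\[
\K(\Nc)\to\K(\Cc\otimes\Perf(\Pe^1_\Z))\to\K(\Cc[t]).
\]
Its middle term is $\K(\Cc)\cdot[\Oc]\oplus\K(\Cc)\cdot[\Oc_\infty]$. In degrees $\geq0$ the first map is an isomorphism onto the second summand, and the claim follows.
\end{proof}

\begin{thm}\label{thm:hi}
The spectrum $\K(\tY\on\tZ)$ is connective, and for all $r\geq0$
\[
\K(\tY\on\tZ)\simeq\K(\tY\times\A^r\on\tZ\times\A^r)\simeq\KH(\tY\on\tZ).
\]
\end{thm}
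\begin{proof}
We have $\Cc_Y[t]=\Cc_{Y[t]}$. Theorem~\ref{thm:t}, Reminder~\ref{rem:heart}, and Lemma~\ref{lem:NK} give $\K_{-1}(\Cc_Y)=0$ and $\NK_n(\Cc_Y)=0$ for $n\geq1$, for every $Y$. By the fundamental theorem \cite[6.6]{TT}, $\K_{n-1}(\Cc_Y)$ is a natural retract of $\K_n(\Cc_{Y[u^{\pm1}]})$, and the same holds for $\NK$. Descending induction on $n$ shows that $\K(\Cc_Y)$ is connective and that $\NK(\Cc_Y)=0$. Apply this to all $Y\times\A^r$.
\end{proof}

Thus $\K(\XU)\to\K(\XU\times\A^r)$ is an equivalence if and only if $\K(U)\to\K(U\times\A^r)$ is one.

Now let $T\to X$ be any separated morphism of qcqs schemes. Temkin's space $\RZ_T(X)$ is the limit over all factorisations $T\to X_i\to X$ into a schematically dominant and a proper morphism \cite{Tem}. We put $\K(\RZ_T(X)\times_XY):=\colim_i\K(X_i\times_XY)$.

\begin{cor}\label{cor:temkin}
The fibre of $\K(\RZ_T(X)\times_XY)\to\K(T\times_XY)$ is connective, and it does not change when $Y$ is replaced by $Y\times\A^r$ or $\K$ by $\KH$.
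\end{cor}
\begin{proof}
By Temkin's decomposition theorem \cite[Thm.~1.1.3]{Tem}, $T$ is affine over a proper $X$-scheme. Exhausting its algebra by subalgebras of finite type, we write $T=\lim T_\lambda$ with $T_\lambda$ separated and of finite type over $X$ and with $T\to T_\lambda$ affine and schematically dominant. Every $T\to X_i$ factors through some $T_\lambda$, since $X_i$ is of finite type. So the fibre for $T$ is the filtered colimit of the fibres for the $T_\lambda$. Let $\bar T_\lambda$ be a Nagata compactification of $T_\lambda$ over $X$. Taking closures of graphs, one sees that the models of $(\bar T_\lambda,T_\lambda)$ are cofinal in the system defining $\RZ_{T_\lambda}(X)$. Hence Theorem~\ref{thm:hi} applies.
\end{proof}

\subsection{Negative K-theory of coherent modules}

\begin{thm}\label{thm:coh}
The maps $\K(\Bc_Y)\to\K(\Ac_Y)\to\K(\tY\on\tZ)$ are equivalences of connective spectra.
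\end{thm}
\begin{proof}
In degrees $\geq0$ use d\'evissage along the filtration by powers of $I$, Theorem~\ref{thm:t}, and the theorem of the heart. Let $\Ec$ stand for $\Ac$ or $\Bc$. By Theorem~\ref{thm:hi} it remains to show that $\K_n(\Ec_Y)=0$ for $n<0$. This holds for $n=-1$. We descend on $n$ for all $Y$ at once, adapting Schlichting's argument for noetherian categories \cite{Sch}.

The restriction $\Ec_{Y[t]}\to\Ec_{Y[t^{\pm1}]}$ is exact, and its kernel $\Nc$ consists of the modules killed by a power of $t$. It is essentially surjective and inverts $t$ on morphism groups, because this holds on each model modulo each power of $I$ \cite[Tag 01PD]{Stacks}. So it is the Serre quotient by $\Nc$, and \cite[Thm.~3.2]{Miy} yields a Verdier sequence
\[
\Db_\Nc(\Ec_{Y[t]})\to\Db(\Ec_{Y[t]})\to\Db(\Ec_{Y[t^{\pm1}]}),
\]
whose first term consists of the complexes with cohomology in $\Nc$. The zero section defines an exact functor $s\colon\Ec_Y\to\Nc$. By additivity, applied to $0\to F[t]\xrightarrow{t}F[t]\to sF\to0$, it induces the zero map to $\K_n(\Ec_{Y[t]})$. We claim that $s\colon\Db(\Ec_Y)\to\Db_\Nc(\Ec_{Y[t]})$ has an exact retraction. Granting this, $\K_n(\Ec_Y)$ embeds into a quotient of $\K_{n+1}(\Ec_{Y[t^{\pm1}]})$, which completes the induction.

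Since $\tY$ is spectral, finitely presented modules on it are compact objects. Hence the colimit functor from $\mathrm{Ind}(\Ec_Y)$ to $\Oc_{\tY}$-modules is exact and fully faithful. For $G\in\Ec_{Y[t]}$, represented by $G'$ on $Y'[t]$, put $\rho G:=p^*a_*G'$, where $a\colon Y'[t]\to Y'$ is the projection. This is well defined because $a_*$ commutes with base change. It lies in $\mathrm{Ind}(\Ec_Y)$ because $a_*G'$ is a filtered colimit of finitely presented modules killed by the same power of $I$ as $G'$. The stalk $(\rho G)_y$ is the module of sections of the pullback of $G$ along the flat map $\Spec(\Oc_{\tY,y}[t])\to\tY\times\A^1$. Thus $\rho$ is exact. We have $\rho s=\mathrm{id}$, and therefore $\rho(\Nc)\subset\Ec_Y$. Finally, the bounded complexes in $\mathrm{Ind}(\Ec_Y)$ with cohomology in $\Ec_Y$ have derived category $\Db(\Ec_Y)$ \cite[Thm.~15.3.1]{KS}. So $\rho$ induces the retraction.
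\end{proof}

\subsection{Comparison with finitely presented modules}
In this subsection $X$ is noetherian. As in \cite[Def.~4.4]{Dah}, let $\Ge(\XU):=\K(\Modfp(\XU))$, where the conflations are the short exact sequences of sheaves. The obstruction to a comparison with K-theory is that too few sequences are exact. For $u\in U$ and a finite module $M$ over $\Oc_{X,u}$ write
\[
\beta_i(M):=\dim_{\kappa(u)}\Tor_i^{\Oc_{X,u}}(M,\kappa(u)).
\]

\begin{lemma}\label{lem:delta}
If the closure of $u\in U$ in $X$ meets $Z$, then $\delta_u(F):=\beta_0(F_u)-\beta_1(F_u)$ defines a homomorphism $\Ge_0(\XU)\to\Z$.
\end{lemma}
\begin{proof}
Let $A=\Oc_{X,u}$, with maximal ideal $\mf$. Choose a discrete valuation ring $V$ of $\kappa(u)$ with centre in $Z$ \cite[Tag 00PH]{Stacks}, and let $A^+\subset A$ be its preimage. The centres of $V$ on all models define a point $x\in\tZ$ and a local homomorphism $\Oc_x\to A^+$. Let $\pi$ generate $I\Oc_x$, and let $e>0$ be its valuation.

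We first check that $\Oc_x=A^+$, cf.\ \cite[Prop.~2.2.1]{Tem}. The ring $A$ is the localisation of $\Oc_x$ at the preimage of $\mf$. An element outside this preimage is not divisible by all powers of $\pi$, so it divides one of them by Lemma~\ref{lem:local}. Hence $\Oc_x\subset\Oc_x[1/\pi]=A$. By the same lemma, an element of $A\setminus\Oc_x$ has an inverse in the maximal ideal of $\Oc_x$, so it does not lie in $A^+$.

For an $A^+$-module $M$ let $\chi(M)$ be the length of the cokernel of $\pi\colon M\to M$ minus the length of its kernel, provided both are finite. This function is additive and vanishes on $A$-modules. In particular $\chi(A^+)=\chi(V)=e$. Write $F_x=(A^+)^r/N$ with $N$ finitely generated, and put $N_A=N[1/\pi]$. Then $\mf N=\mf N_A$ is an $A$-module, and $N/\mf N$ is a $V$-lattice in $N_A/\mf N_A$. Therefore
\[
\chi(F_x)=e\cdot(r-\beta_0(N_A))=e\cdot\delta_u(F).\qedhere
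\]
\end{proof}

\begin{thm}\label{thm:G}
For noetherian $X$ the following are equivalent.
\begin{enumerate}
\item For every $u\in U$ whose closure meets $Z$, the ring $\Oc_{X,u}$ is regular of dimension $\leq1$.
\item The structure sheaf of $\XU$ is coherent.
\item $\K(\Coh_{\tZ}(\XU))\to\Ge_{\geq0}(\XU)\to\Ge(U)$ is a fibre sequence.
\item $\K_0(\Coh_{\tZ}(\XU))\to\Ge_0(\XU)\to\Ge_0(U)$ is exact.
\end{enumerate}
If $X$ is divisorial and $U$ is regular, they are also equivalent to:
\begin{enumerate}[start=5]
\item The canonical map $\K(\XU)\to\Ge(\XU)$ is an equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). We must show that a locally defined ideal of finite type is finitely presented near $\tZ$. It is generated by an ideal $J$ on an open subset of a model. By (i), the locus in $U$ where $J$ is not locally free has closure disjoint from $Z$, and we remove it. By Lemma~\ref{lem:RG} we may then assume that $J$ is locally free. The map $q^*J\to\Oc$ is injective on every finer model, since it is so over $U$. Thus the given ideal is the locally free module $p^*J$.

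(ii)$\Rightarrow$(iii). The category $\Modfp(\XU)$ is abelian, and restriction to $\Coh(U)$ is exact and essentially surjective. Every map $F|_U\to G|_U$ extends to a map $I^m\Oc\otimes F\to G$ for some $m$. So $\Coh(U)$ is the Serre quotient by $\Coh_{\tZ}(\XU)$, and Quillen's localisation theorem \cite[\S5]{Qui} applies. The implication (iii)$\Rightarrow$(iv) is clear.

(ii)$\Rightarrow$(v). By \eqref{eq:fp}, every coherent module has a resolution by vector bundles. At each point some syzygy is free, by the regularity of $U$ or by Lemma~\ref{lem:local}~(ii). By quasi-compactness the resolution can be chosen finite. Hence vector bundles and coherent modules have the same bounded derived category.

(iv) or (v)$\Rightarrow$(i). In both cases $\delta_u$ factors through $\Ge_0(U)$. Under (iv), this is because $\delta_u$ vanishes on modules supported in $\tZ$ and $\Ge_0(\XU)\to\Ge_0(U)$ is surjective. Under (v), it is because $\delta_u(F)$ equals the generic rank of $F_u$ for vector bundles, hence for all $F$. So $\beta_0-\beta_1$ is additive on finite $\Oc_{X,u}$-modules. Apply this to $0\to\mf\to\Oc_{X,u}\to\kappa(u)\to0$. The Betti numbers of $\kappa(u)$ then satisfy $1=(\beta_1-\beta_2)+(1-\beta_1)$. Thus $\beta_2=0$, and $\Oc_{X,u}$ has global dimension $\leq1$.
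\end{proof}

\begin{example}
Let $X=\Spec(k[x,y,z])$ for a field $k$, let $U=\{z\neq0\}$, and let $u$ be the generic point of the $z$-axis. The module $\Oc/(x,y)$ on $\XU$ has generic rank $0$ and $\delta_u=-1$. Its class is therefore not in the image of $\K_0(\XU)$. So condition (i) has to be added to Proposition~4.5, to the second equivalence of Theorem~4.8, and to Corollary~4.9 of \cite{Dah}. The argument there goes through Lemma~3.17, whose proof identifies a module supported in $\tZ$ with its restriction to the ringed space $\tZ$.
\end{example}

\begin{remark}
The defect disappears if one uses cohomologically bounded pseudo-coherent complexes, as in \cite[3.3]{TT}. By Lemma~\ref{lem:local}~(ii) such a complex is perfect near $\tZ$, cf.\ \cite[Lem.~3.7]{Dah2}. If $U$ is regular, it is perfect on all of $\XU$.
\end{remark}

\section{Homotopy invariance on a fixed model}

For regular $U$, Theorem~\ref{thm:hi} says that each class in $\NK_n(X)$ dies on a model which depends on the class. We now kill all classes at once, by rescaling the coordinate instead.

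\begin{notation*}
In this section $R$ is a commutative ring and $\pi\in R$. We write $\sigma$ for the $R$-algebra endomorphism $t\mapsto\pi t$ of $R[t]$, and also for the base change functor on $\Cc[t]$ and the endomorphism of $\NK(\Cc)$ which it induces. An $R$-linear category is \textbf{killed by $\pi^a$} if $\pi^a\cdot\mathrm{id}_F$ is null-homotopic for every object $F$. The homotopies need not be natural in $F$.
\end{notation*}

\subsection{Categories killed by a power of $\pi$}

\begin{prop}\label{prop:key}
Let $\Sc$ be an $R$-linear category killed by $\pi^a$. Then $\sigma$ is a nilpotent endomorphism of $\NK_n(\Sc)$ for every $n\in\Z$.
\end{prop}
\begin{proof}
Put $b=2a$. The category $\Sc\otimes_R\Perf(\Pe^1_R)$ has a semi-orthogonal decomposition into two copies of $\Sc$, so it is killed by $\pi^b$. Every object of $\Sc[t]$ is a retract of the restriction of one of its objects. Hence $\Sc[t]$ is killed by $\pi^b$. We claim that the functor
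\[
\Phi\colon\prod_\N\Sc\longrightarrow\colim\Bigl(\prod_\N\Sc[t]\xrightarrow{\sigma}\prod_\N\Sc[t]\xrightarrow{\sigma}\cdots\Bigr),\qquad(F_i)_i\mapsto(F_i[t])_i,
\]
is an equivalence.

For $F,G\in\Sc$ we have $\Hom(F[t],G[t])=\bigoplus_{j\geq0}\Hom(F,G)\,t^j$ in the homotopy category, and $\sigma$ multiplies the $j$-th summand by $\pi^j$. So $\sigma^a$ is the projection to the summand $j=0$. As $a$ does not depend on $F$ and $G$, the functor $\Phi$ is fully faithful.

For $F\in\Sc[t]$ let $F/\pi^b$ be the cone of $\pi^b$, and let $F_0\in\Sc$ be the base change along $t\mapsto0$. Then
\[
\sigma^b(F/\pi^b)\simeq(F_0/\pi^b)[t].
\]
Indeed, both sides are obtained by tensoring $\Sc$ with an $R$-linear endofunctor of $\Perf(R[t])$. The corresponding bimodules are the Koszul complexes over $R[t,t']$ of the sequences $(t-\pi^bt',\pi^b)$ and $(t,\pi^b)$, and these are isomorphic. Since $\pi^b$ kills $F$, the object $F$ is a retract of $F/\pi^b$. Thus $\sigma^bF$ is a retract of an object extended from $\Sc$. As $b$ does not depend on $F$, every object of the colimit is a retract of an object in the image of $\Phi$. The source of $\Phi$ is idempotent complete, so the claim follows.

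K-theory of small stable $\infty$-categories commutes with filtered colimits, and by Kasprowski-Winges \cite[Thm.~1.3]{KW} it commutes with infinite products. The claim therefore gives
\[
\colim\Bigl(\prod_\N\NK_n(\Sc)\xrightarrow{\sigma}\prod_\N\NK_n(\Sc)\xrightarrow{\sigma}\cdots\Bigr)=0.
\]
If $\sigma$ were not nilpotent, we could choose $x_i\in\NK_n(\Sc)$ with $\sigma^ix_i\neq0$ for all $i$. The sequence $(x_i)_i$ would be non-zero in this colimit.
\end{proof}

\subsection{Rings and schemes}
For a coherent ring $S$ let $\Db(S)$ be the category of complexes with bounded and finitely presented cohomology. Let $\Dsg(S)$ be the idempotent completion of $\Db(S)/\Perf(S)$. By truncating a free resolution, one sees that every object of $\Db(S)$ becomes isomorphic in $\Dsg(S)$ to a shift of a finitely presented module. This module may be replaced by any of its syzygies.

\begin{defin}
The ring $R$ is \textbf{regular up to $\pi$} if every ring
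\[
S=R[t_1,\dots,t_r,u_1^{\pm1},\dots,u_s^{\pm1}]\qquad(r,s\geq0)
\]
is coherent and $\Dsg(S)$ is killed by a power of $\pi$, which may depend on $S$.
\end{defin}

\begin{prop}\label{prop:examples}
Assume that $R[1/\pi]$ is regular. Then $R$ is regular up to $\pi$ in each of the following cases.
\begin{enumerate}
\item $R$ is noetherian, quasi-excellent, and of finite dimension.
\item $R$ is flat and topologically of finite type over the valuation ring of a complete non-archimedean field $k$, and $\pi\in k$ satisfies $0<|\pi|<1$.
\end{enumerate}
\end{prop}
\begin{proof}
Case (ii) is proved in the appendix. Case (i) is known, cf.\ \cite{Liu}, and we recall the argument. The ring $S$ is again quasi-excellent of finite dimension. By Aoki's theorem \cite{Aoki} there are $G\in\Db(S)$ and $\ell\geq1$ such that every object of $\Db(S)$ is a retract of an $\ell$-step extension of finite sums of shifts of $G$. In $\Dsg(S)$, the object $G$ is a shift of a finite module $L$ with $L[1/\pi]$ projective. Some $\pi^a\cdot\mathrm{id}_L$ then factors through a finite free module. So $\pi^{a\ell}$ kills $\Dsg(S)$.
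\end{proof}

\begin{thm}\label{thm:ring}
Let $R$ be regular up to $\pi$. For all $n\in\Z$ and $r\geq1$ there is an $N$ such that the substitutions $(t_i\mapsto\pi^Nt_i)_i$ and $(t_i\mapsto0)_i$ induce the same endomorphism of $\K_n(R[t_1,\dots,t_r])$.
\end{thm}
\begin{proof}
Polynomial rings over $R$ are regular up to $\pi$. Treating one variable at a time, we are reduced to showing that $\sigma$ is nilpotent on $\NK_n(R)$. Tensoring with $\Perf(R[t])$ preserves localisation sequences, so we have a $\sigma$-equivariant exact sequence
\[
\NK_{n+1}(\Dsg(R))\to\NK_n(R)\to\NK_n(\Db(R)).
\]
For $n\geq1$ the last group vanishes by Lemma~\ref{lem:NK}, and Proposition~\ref{prop:key} applies to the first. For $n\leq0$, the fundamental theorem exhibits $\NK_n(R)$ as a $\sigma$-equivariant retract of $\NK_1(R[u_1^{\pm1},\dots,u_{1-n}^{\pm1}])$.
\end{proof}

\begin{thm}\label{thm:rees}
Let $X$ be a noetherian quasi-excellent scheme of finite dimension, and let $I$ be a coherent ideal such that $U=X\setminus V(I)$ is regular. Then $\K_n(X)\to\prolim_m\K_n(X[I^mt])$ is an isomorphism for every $n\in\Z$.
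\end{thm}
\begin{proof}
The zero sections split the maps in question, so we must show that their cokernels form a pro-zero system. Suppose first that $X=\Spec(R)$ and $I=(\pi)$ for a non-zero-divisor $\pi$. Then the tower of rings $R[\pi^mt]$ is isomorphic to the tower $R[t]$ with transition maps $\sigma$, and Proposition~\ref{prop:examples} and Theorem~\ref{thm:ring} apply. By Mayer-Vietoris induction \cite[8.1]{TT} the theorem follows whenever $I$ is invertible.

In general let $X'$ be the blow-up of $I$, and put $W_m=X[I^mt]$ and $W'_m=X'[I^m\Oc_{X'}t]$. The scheme $W'_m$ is closed in $W_m\times_XX'$, so $W'_m\to W_m$ is proper and an isomorphism over $U$. By pro-cdh descent \cite[Thm.~A]{KST}, the total fibres of the squares
\[
\begin{array}{ccc}
\K(W_m)&\longrightarrow&\K(W_m/I^j)\\
\downarrow&&\downarrow\\
\K(W'_m)&\longrightarrow&\K(W'_m/I^j)
\end{array}
\]
have homotopy groups which are pro-zero in $j$ for each $m$, hence pro-zero in $(m,j)\in\N^2$. Split off the corresponding squares for $X$ and $X'$. The transition map from index $m+j$ to index $m$ kills all positive powers of $t$ modulo $I^j$. So the remaining summands of the two right-hand terms are pro-zero. The same holds at the lower left by the invertible case, and therefore also at the upper left.
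\end{proof}

\begin{example}\label{ex:sharp}
Quasi-excellence cannot be omitted. Let $R$ be a one-dimensional noetherian local domain whose completion $\hat R$ is not reduced, as in the classical examples of Akizuki and Nagata. Let $\pi\neq0$ be a non-unit, so that $R[1/\pi]$ is a field. Choose $\varepsilon\in\hat R\setminus\pi\hat R$ with $\varepsilon^2=0$. Localisation and excision give an exact sequence
\[
\NK_1(\hat R)\to\NK_1(\hat R[1/\pi])\to\NK_0(\hat R\on\pi)\cong\NK_0(R).
\]
The map $\sigma^m$ sends the unit $1+\pi^{-m-1}\varepsilon t$ to $1+\pi^{-1}\varepsilon t$, which is not the determinant of a matrix over $\hat R[t]$. So no power of $\sigma$ kills $\NK_0(R)$.
\end{example}

\begin{remark}
Our proof gives no explicit value for $N$ and allows it to depend on $n$. We also do not prove that, for regular $U$, a single model kills $\NK_n(X)$ without rescaling; a regular model would do so.
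\end{remark}

\subsection{Continuous K-theory}
Let $A=R[1/\pi]$ be a complete Tate ring with ring of definition $R$ and pseudo-uniformiser $\pi$. Its continuous K-theory is the pro-spectrum
\[
\K\cont(A)=\cofib\bigl(\K(R\on\pi)\to\prolim_j\K(R/\pi^j)\bigr),
\]
which does not depend on $R$ up to weak equivalence \cite[Def.~5.3, Prop.~5.4]{KSaT1}. If $R$ is noetherian of finite dimension, then by \cite[Thm.~2.4]{KSaT2} the analytic K-theory $\K^{\mathrm{an}}(A)$ is weakly equivalent to the same cofibre with $\K(R\on\pi)$ replaced by
\begin{equation}\label{eq:an}
\prolim_m\bigl|\K(R[\Delta^\bullet_{\pi^m}]\on\pi)\bigr|,\qquad R[\Delta^r_{\pi^m}]=R[t_0,\dots,t_r]/(t_0+\dots+t_r-\pi^m).
\end{equation}
Here the transition maps are $t_i\mapsto\pi t_i$.

\begin{thm}\label{thm:cont}
Assume that $A$ is regular and that $R$ is as in Proposition~\ref{prop:examples}~(i) or (ii). Then
\[
\K_0(A)\cong\prolim_{t\mapsto\pi t}\K_0(A\skp t)\qquad\text{and}\qquad\K\cont_n(A)\cong\prolim_{t\mapsto\pi t}\K\cont_n(A\skp t)\quad(n\in\Z).
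\]
In case (i), the map $\K\cont(A)\to\K^{\mathrm{an}}(A)$ is a weak equivalence.
\end{thm}

Every affinoid algebra has a ring of definition as in (ii). Over a discretely valued field this ring is noetherian of finite dimension, and the proof of the last assertion applies to it unchanged.

\begin{proof}
The rings $R[t]$ and $R\skp t$ have no $\pi$-torsion and agree modulo each power of $\pi$. By excision, $\K(R[t]\on\pi)\simeq\K(R\skp t\on\pi)$. As $A$ is regular, $\NK(R\on\pi)\simeq\NK(R)$. So the complement of $\K\cont(A)$ in $\K\cont(A\skp t)$ is the cofibre of $\NK(R)\to\prolim_j\NK(R/\pi^j)$. The endomorphism $\sigma$ is nilpotent on each $\NK_n(R)$ by Theorem~\ref{thm:ring}, and $\sigma^j$ kills $\NK_n(R/\pi^j)$. This proves the claim on $\K\cont_n$.

For $\K_0$ consider the exact sequence
\[
\K_0(R\skp t)\to\K_0(A\skp t)\to\K_{-1}(R\skp t\on\pi).
\]
By completeness the first group is $\K_0((R/\pi)[t])$. After splitting off the values at $t=0$, the outer terms become $\NK_0(R/\pi)$ and $\NK_{-1}(R)$. So $\sigma$ is nilpotent on the middle term as well.

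Finally let $R$ be noetherian of finite dimension. For fixed $r$, the tower $R[\Delta^r_{\pi^m}]$ is the tower $R[t_1,\dots,t_r]$ with transition maps $t_i\mapsto\pi t_i$. By Theorem~\ref{thm:ring} and the regularity of $A$, the map from $\K(R\on\pi)$ to \eqref{eq:an} is thus an isomorphism on homotopy pro-groups in each simplicial degree. All spectra involved are uniformly bounded below \cite[Thm.~B]{KST}. The spectral sequence of a simplicial spectrum now shows that this map is a weak equivalence.
\end{proof}

\appendix
\section{Models of regular affinoid algebras}

We prove Proposition~\ref{prop:examples}~(ii). The smooth case uses the diagonal, as is customary for annihilators of cohomology, cf.\ \cite{IT}. The general case is reduced to it by means of Kiehl's topological $p$-bases \cite{Kiehl}.

\begin{notation*}
Let $k$ be a complete non-archimedean field with valuation ring $V$, and let $0<|\pi|<1$. Let $R=V\skp{x_1,\dots,x_n}/J$ be without $\pi$-torsion. Put $A=R[1/\pi]$, $V_j=V/\pi^j$, and $R_j=R/\pi^j$.
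\end{notation*}

The ideal $J$ is finitely generated and finite $R$-modules are $\pi$-adically separated \cite[\S7.3]{Bosch}. All polynomial rings over $R$ are coherent \cite[Ch.~0, \S9.2]{FK}. Consider the following condition.
\begin{enumerate}
\item[$(*)$] There are $d,N\geq1$ such that $\pi^N\Tor_d^{R_j}(M,M')=0$ for all $j\geq1$ and all finitely presented $R_j$-modules $M,M'$ with $M$ flat over $V_j$.
\end{enumerate}

\begin{lemma}
If $(*)$ holds, then $R$ is regular up to $\pi$.
\end{lemma}
\begin{proof}
Let $M,M'$ be finitely presented $R$-modules without $\pi$-torsion. Then $T=\Tor_d^R(M,M')$ is finitely presented, and $T/\pi^jT$ embeds into $\Tor_d^{R_j}(M/\pi^j,M'/\pi^j)$. Hence $\pi^NT\subset\bigcap_j\pi^jT=0$. Passing to syzygies and filtered colimits, we see that $\pi^N$ kills $\Tor_i^R$ on all modules for $i\geq d+2$. For $R[t]$-modules there are exact sequences
\[
\Tor_i^R(M,M')\to\Tor_i^{R[t]}(M,M')\to\Tor_{i-1}^R(M,M').
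\]
Consequently, for each localisation $S$ of a polynomial ring over $R$, some $\pi^a$ kills $\Tor_i^S$ for all large $i$.

Let $L$ be a high syzygy of a finitely presented $S$-module, so that $\pi^a\Tor_1^S(-,L)=0$. Choose a finite free presentation $P_1\to P_0\to L$, and let $L'$ be the cokernel of $P_0^\vee\to P_1^\vee$. Then $\Tor_1^S(L',L)$ is the cokernel of $L^\vee\otimes L\to\Hom(L,L)$. So $\pi^a\cdot\mathrm{id}_L$ factors through a finite free module, and $\pi^a$ kills $\Dsg(S)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $A$ is smooth over $k$, then $(*)$ holds.
\end{lemma}
\begin{proof}
The ring $E=R\mathbin{\hat\otimes}_VR$ is coherent and flat over $V$, and $E[1/\pi]$ is regular. Some syzygy of the finitely presented $E$-module $R$ therefore becomes projective after inverting $\pi$. Multiplication by some $\pi^N$ on this syzygy factors through a free module. So $\pi^N\Tor_d^E(R,-)=0$ for some $d$. For $M,M'$ as in $(*)$, flatness of $R_j$ and $M$ over $V_j$ gives
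\[
\Tor_d^E(R,M\otimes_{V_j}M')=\Tor_d^{R_j\otimes_{V_j}R_j}(R_j,M\otimes_{V_j}M')=\Tor_d^{R_j}(M,M').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:taylor}
Assume that $k$ has characteristic $p>0$ and a countable dense subset. There is a finite or infinite sequence of bounded derivations $D_1,D_2,\dots$ of $k$ with the following properties.
\begin{enumerate}
\item The map $(D_i)_i\colon\Omega_{k/\mathbf F_p}\to\prod_ik$ is injective.
\item For every initial segment $D_1,\dots,D_r$ there is a ring homomorphism $\varphi\colon k\to k[[\varepsilon_1,\dots,\varepsilon_r]]$ with $\varphi(a)\equiv a+\sum D_i(a)\varepsilon_i$ modulo $(\varepsilon)^2$. For some $C\geq1$ and all $a$ and $\beta$, the coefficient of $\varepsilon^\beta$ in $\varphi(a)$ has absolute value $\leq C^{|\beta|}|a|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a tower $k^p=F_0\subset F_1\subset\cdots\subset k$ of extensions of degree $p$ with dense union. Choose $0<\theta_i<1$ with $c:=\prod\theta_i^{p-1}>0$. Since $F_{i-1}$ is complete, we can translate a generator of $F_i$ to obtain a generator $b_i$ whose distance from $F_{i-1}$ is at least $\theta_i|b_i|$.

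Let $\gamma$ be algebraic of degree $<p$ over $F_{i-1}$. Its conjugates all have the same distance from the purely inseparable element $b_i$, and their mean lies in $F_{i-1}$. Hence $|b_i-\gamma|\geq\theta_i\max(|b_i|,|\gamma|)$. Factoring polynomials into linear factors, we get
\[
\Bigl|\sum_{j<p}\lambda_jb_i^j\Bigr|\geq\theta_i^{p-1}\max_j|\lambda_jb_i^j|\qquad(\lambda_j\in F_{i-1}).
\]
By induction, the monomials $b^\alpha$ with all $\alpha_i<p$ satisfy $|\sum\lambda_\alpha b^\alpha|\geq c\max|\lambda_\alpha b^\alpha|$ for $\lambda_\alpha\in k^p$. Their $k^p$-span is dense. Iterating with the Frobenius, we obtain the same two statements for $q=p^e$, with exponents $\alpha_i<q$, coefficients in $k^q$, and the constant $c^{1+p+\dots+p^{e-1}}\geq c^q$.

Let $D_i$ be the bounded $k^p$-linear derivation with $D_i(b^\alpha)=\alpha_ib^\alpha$. Let $k_r$ be the closure of $k^p(b_i:i>r)$. Expansion in the monomials shows that $b_1,\dots,b_r$ is a $p$-basis of $k$ over $k_r$ and that $\bigcap k_r=k^p$. Finitely many elements which are linearly independent over $\bigcap k_r$ are so over some $k_r$. Hence a non-zero element of $\Omega_{k/\mathbf F_p}$ has non-zero image in some $\Omega_{k/k_r}$, cf.\ \cite[Tag 07P0]{Stacks}. The dual of the latter space has basis $D_1,\dots,D_r$. This proves (i).

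For (ii), define a $k^q$-algebra map $k^q[b_1,b_2,\dots]\to k[\varepsilon]/(\varepsilon_1^q,\dots,\varepsilon_r^q)$ by $b_i\mapsto b_i(1+\varepsilon_i)$ for $i\leq r$ and $b_i\mapsto b_i$ for $i>r$. Its coefficients are the operators $b^\alpha\mapsto\binom\alpha\beta b^\alpha$, which have norm $\leq c^{-q}$. So it extends continuously to $k$. The map for $pq$ becomes $k^q$-linear modulo $(\varepsilon_1^q,\dots,\varepsilon_r^q)$, so these extensions are compatible and define $\varphi$. For $\beta\neq0$ choose $q$ with $|\beta|<q\leq p|\beta|$; this shows that $C=c^{-p}$ works.
\end{proof}

\begin{prop}
If $A$ is regular, then $(*)$ holds.
\end{prop}
\begin{proof}
In characteristic zero $A$ is smooth. So let $k$ have characteristic $p$, and assume first that it has a countable dense subset. Extend the $D_i$ to $k\skp x$ coefficientwise.

Let $\nf\subset k\skp x$ be a maximal ideal. Its residue field $\kappa$ is finite over $k$, and $\nf$ is generated by $\nf_0=\nf\cap k[x]$ \cite[7.1.1]{BGR}. As $\kappa$ is separable over $\mathbf F_p$, the map
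\[
\nf_0/\nf_0^2\to\Omega_{k[x]/\mathbf F_p}\otimes\kappa=\kappa^n\oplus(\Omega_{k/\mathbf F_p}\otimes_k\kappa)
\]
is injective. By Lemma~\ref{lem:taylor}~(i), the derivations $\partial/\partial x_l$ and $D_i$ thus span the dual of $\nf/\nf^2$. Since $A$ is regular, $J[1/\pi]$ is therefore generated, locally on $\Spec(A)$, by elements $g_1,\dots,g_h$ for which the matrix $(\partial g/\partial x_l,D_ig)$ has an invertible minor of size $h$. By quasi-compactness only finitely many derivations $D_1,\dots,D_r$ are needed.

Substitute $\varepsilon_i=\rho\tau_i$ in Lemma~\ref{lem:taylor}~(ii), where $0<|\rho|\leq|\pi|/C$. We obtain $\varphi\colon V\to V\skp\tau$ with $\varphi(a)\in a\cdot(1+\pi V\skp\tau)$. Extend it coefficientwise and put
\[
R':=V\skp{x,\tau}/(\varphi(J)).
\]
Near each point with $\tau=0$, the ideal of $R'[1/\pi]$ is generated by elements $\varphi(g_1),\dots,\varphi(g_h)$ as above. Their Jacobian with respect to $(x,\tau)$ at this point is $(\partial g/\partial x_l,\rho D_ig)$, which has rank $h$. So the non-smooth locus of $R'[1/\pi]$ is a Zariski closed set disjoint from $\{\tau=0\}$. It is then disjoint from $\{|\tau|\leq\delta\}$ for some $\delta>0$. After shrinking $\rho$, the algebra $R'[1/\pi]$ is smooth over $k$.

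The map $\varphi\colon V\to V\skp\tau$ is flat, being an injection of a valuation ring into a domain. It has the retraction $\tau\mapsto0$, so it is faithfully flat. Since $\varphi(\pi)$ is a unit multiple of $\pi$, we have $R'_j=R_j\otimes_{V_j,\varphi}V_j[\tau]$, and this ring is faithfully flat over $R_j$. If an $R_j$-module $M$ is flat over $V_j$, then $M\otimes_{R_j}R'_j$ is flat over $V_j[\tau]$, hence over $V_j$ for the standard structure. In particular all $R'_j$ are flat over $V_j$, so $R'$ has no $\pi$-torsion. By Lemma~\ref{lem:smooth}, $R'$ satisfies $(*)$. By faithfully flat base change for $\Tor$, so does $R$.

Now let $k$ be arbitrary, and suppose that $(*)$ fails. Choose a counterexample $(j,M,M')$ for each pair $(d,N)$. There is a closed subfield $k_0\ni\pi$ with a countable dense subset which contains the coefficients of a finite set of generators of $J$ and of presentations of all these modules. Then $R$ and all the modules are defined over the valuation ring $V_0$ of $k_0$. Since $V_0\to V$ is faithfully flat, their flatness properties and the non-vanishing of $\pi^N\Tor_d$ descend. The resulting $k_0$-affinoid algebra is regular, because its map to $A$ is faithfully flat \cite[Lem.~1.1.5]{Con}. This contradicts the case already treated.
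\end{proof}

\end{document}
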